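\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Inter shell pairing and the quasiparticle gap of large trapped Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the zero temperature quasiparticle gap of an attractive Fermi
gas in a spherical harmonic trap, when the number of shells $n_F$ tends to
infinity at fixed $y=(2/\pi)k_F|a|\ln n_F$. The quasiclassical
Bogoliubov--de Gennes equations are solved without the intra shell or the
local density approximation. Pairing between shells contributes at leading
order for every $y$, and we obtain closed expressions that replace the known
gap formula for a partly filled shell. When the Hartree field averages out
the shells, the weak pairing gap is a power $\hbar\omega\,n_F^{-\alpha(y)}$.
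A core with $\Delta\gg\hbar\omega$ forms at $y=1$, but surface states become
the lowest excitations only at $y=\sqrt2$. In between we find a regime in
which the gap belongs to circular orbits and is of order
$\hbar\omega/\ln n_F$, and we calculate its coefficient.
\end{abstract}
\maketitle

\section{Introduction}
Pairing in trapped Fermi gases has been probed both in large
clouds~\cite{Chin} and in samples so small that single shells are
resolved~\cite{Bayha}. A basic quantity for such systems is the smallest
quasiparticle energy $E_g$. Its analytic theory at weak coupling goes back
to Heiselberg and Mottelson~\cite{HM} and to Bruun and
Heiselberg~\cite{BH}. Keeping only pairs formed within one oscillator
shell, the latter found for a partly filled shell $n_F$
\begin{equation}\label{old}
E_g=\frac{G}{1-2\nu\ln(e^\gamma n_F)\,G/\hbar\omega},\quad
G=\frac{32k_F|a|}{15\pi^2}\hbar\omega .
\end{equation}
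Here $a<0$ is the scattering length, $k_F$ the central Fermi wave number,
$\gamma$ Euler's constant and $\nu=2^{3/2}/3$. For
$\Delta(r=0)\gg\hbar\omega$ they inserted the local density pairing field
into Baranov's quantization rule~\cite{Baranov}, and identified $E_g$ with
a surface state of low angular momentum.

Later analytic work has refined one or the other of these approximations.
References~\cite{H03,OH,VSF} treat level splitting and smooth level
densities, but keep only diagonal matrix elements of $\Delta$. In
Ref.~\cite{H03}, Eq.~(\ref{old}) appears with $\nu=1$. Gradient corrections
to the local density field are known, but at $T=0$ they become singular
where $\Delta\to0$~\cite{SUV}. The full equations have been solved
numerically~\cite{GU,OG}, and the edge quasiparticle has recently been
analyzed at unitarity~\cite{BOR}. We know of no controlled solution that
connects the two weak coupling regimes.

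Our purpose is to give this solution for large systems. It changes
Eq.~(\ref{old}) and the critical coupling of a filled shell at leading
order. It also shows that $\Delta(r=0)\gg\hbar\omega$ does not make the
surface states the lowest ones.

Section~\ref{basic} formulates the problem on classical orbits and collects
the inequalities we need. Section~\ref{weak} treats pairing fields that are
small everywhere, and Sec.~\ref{strong} treats a gas with a strongly paired
core. The regimes and their limits of validity are listed in
Sec.~\ref{concl}.

\section{Basic equations}\label{basic}
We consider two equally populated hyperfine states at $T=0$ and put
$\hbar=\omega=1$. Let
\begin{equation}
\lambda=\frac{2k_F|a|}{\pi}=\frac{15\pi}{16}G,\quad L=\ln n_F,\quad
y=\lambda L .
\end{equation}
Limits are taken as $L\to\infty$ at fixed $y$, so the gas is dilute.
Positive constants independent of $L$ are written $C$ and $c$. With $R$ the
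Thomas--Fermi radius, we use the variables
\begin{equation}
w=\frac{2r^2}{R^2}-1,\qquad s(w)=\frac{k_F(r)}{k_F}=\sqrt{\frac{1-w}{2}} .
\end{equation}

An atom at the Fermi surface with angular momentum $l$ moves according to
\begin{equation}
w(t)=\epsilon\cos2t,\qquad \epsilon=\sqrt{1-l^2/n_F^2}.
\end{equation}
The orbit $\epsilon=1$ is radial, and $\epsilon=0$ is a circle of radius
$R/\sqrt2$. The point $(w,q)=\epsilon(\cos2t,\sin2t)$ rotates in the unit
disc. A bar denotes the time average over an orbit, and $\av{\cdot}_w$ the
average over momentum directions at fixed radius. Since $-q/\sqrt{1-w^2}$
is the radial direction cosine, $\av{\cdot}_w$ is the uniform average over
the chord $|q|\le\sqrt{1-w^2}$.

For large $n_F$, the matrix element $\langle nl|\Delta|n+2k,l\rangle$ is
the $k$th Fourier coefficient of $\Delta(t)\equiv\Delta(w(t))$. The intra
shell approximation keeps $k=0$. With all $k$ kept, the Bogoliubov--de
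Gennes (BdG) equations for given $l$ become the Andreev
equation~\cite{Andreev}
\begin{equation}\label{andreev}
E\psi=[-i\sigma_z\partial_t+\Delta(t)\sigma_x]\psi,\quad
\psi(t+\pi)=e^{i\theta}\psi(t).
\end{equation}
Here $\theta=\pi\xi_l$, where the normal state levels, measured from the
chemical potential, are $\xi_l+2\mathbb Z$.

Setting $\zeta=iE$ and rotating about $\sigma_z$ gives
$\dot\psi=(\zeta\sigma_z+\Delta\sigma_x)\psi$. Let $M(t)$ propagate this
equation from $t$ to $t+\pi$, and define $\kappa$ and $f$ by
\begin{equation}
\tr M=2\cosh\kappa,\qquad \tr[\sigma_xM(t)]=2f\sinh\kappa .
\end{equation}
The levels obey $\tr M=2\cos\theta$. Each $(l,m)$ therefore contributes
$-\pi^{-1}\int_0^\infty d\zeta\ln(\cosh\kappa-\cos\theta)$ to the energy,
up to a constant. We vary this expression, using
$\delta\tr M/\delta\Delta(t)=\tr[\sigma_xM(t)]$, and sum over $l$ and $m$.
The result is the gap equation
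\begin{equation}\label{gap}
\Delta(w)=\lambda s(w)\int_0^{\Omega(w)}d\zeta\,\av{fQ}_w ,
\end{equation}
where $Q$ is the average of $\sinh\kappa/(\cosh\kappa-\cos\theta)$ over
neighboring $l$.

High frequencies respond locally~\cite{BY,GU}, so the cutoff is fixed by
the uniform gas, where $f=\Delta/\sqrt{\zeta^2+\Delta^2}$. The
pseudopotential gap is reproduced by $\Omega=4e^{-2}n_Fs^2$. Induced
interactions~\cite{GMB} and the Hartree shift of $k_F(r)$ amount to bounded
factors in $\Omega$. We shall only use that $\Omega\le Cn_F$, and that
$\Omega\ge cn_F$ away from the edge $w=1$.

We treat the three situations of Ref.~\cite{BH}:
\begin{equation}\label{Q}
Q=\begin{cases}
\coth\kappa,&\text{partly filled shell},\\
\tanh\kappa,&\text{filled shell},\\
1,&\text{with Hartree field}.
\end{cases}
\end{equation}
The first two omit the Hartree field. In the first the chemical potential
is at a shell, and $\theta$ alternates between $0$ and $\pi$. In the second
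it is midway between shells, and $\cos\theta=0$. In the third each shell is
spread over a width $\simeq5n_FG/32\gg1$~\cite{BH}, and we average uniformly
over $\theta$. This gives the Eilenberger theory~\cite{Eilenberger}; the
range of this average is discussed in Sec.~\ref{hartree}. We drop the
Hartree distortion of the orbits, which is of relative order $\lambda$.

Equations~(\ref{andreev})--(\ref{Q}) are the standard quasiclassical
reduction, for which we do not give a rigorous error bound. The results
below follow from them with no further approximation. We take $\Delta$
spherically symmetric, continuous and nonnegative, and the results hold for
every such solution other than $\Delta\equiv0$. Such a solution is positive
for all $w<1$, because nearly radial orbits connect all radii. We now
derive five properties of the equations.

\emph{(a) Comparison.} Write the Floquet solutions as
$(1,\tanh\frac{\phi_+}2)$ and $(-\tanh\frac{\phi_-}2,1)$, up to
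normalization. The Riccati equations~\cite{SM} then read
\begin{equation}\label{ric}
\pm\dot\phi_\pm=2\Delta-2\zeta\sinh\phi_\pm,\quad
f=\tanh\frac{\phi_++\phi_-}{2}.
\end{equation}
The periodic solutions $\phi_\pm\ge0$ increase with $\Delta$. On the
positive axis $\sinh$ is convex and $\tanh$ is concave. Hence $f$ increases
with $\Delta$, and $f[x\Delta]\ge xf[\Delta]$ for $0<x<1$.

Let $T$ be a map with these two properties, and let $\Delta\ge T[\Delta]$.
Suppose that $u\ge0$ is continuous, vanishes near $w=1$, and obeys $T[u]>u$
wherever $u>0$. Then $\Delta\ge u$. Otherwise $x=\min(\Delta/u)$ lies in
$(0,1)$, and at the minimum $\Delta\ge T[xu]\ge xT[u]>xu$, a contradiction.
In the same way, $\Delta\le T[\Delta]$ and $T[u]<u$, with $u>0$ everywhere,
imply $\Delta\le u$. This is Krasnosel'skii's argument for concave
operators~\cite{Kras}.

\emph{(b) Linear bounds.} Define the weighted average
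\begin{equation}
K_\zeta\Delta(t)=\zeta\int_{-\infty}^\infty dt'\,e^{-2\zeta|t'|}\Delta(t+t').
\end{equation}
Using $\sinh\phi\ge\phi$ in Eq.~(\ref{ric}), we get
\begin{equation}\label{up}
f\le\min(1,K_\zeta\Delta/\zeta).
\end{equation}
Now let $\Delta\le m$ and $\zeta\ge m/\delta$, with $\delta<1/2$. Then
$\phi_\pm\le\delta$ and $\sinh\phi_\pm\le(1+\delta)\phi_\pm$. Hence
$f\ge(1-\delta)K_{\zeta'}\Delta/\zeta'$ with $\zeta'=(1+\delta)\zeta$. For
$Z\ge m/\delta$ it follows that
\begin{equation}\label{low}
\int_Z^\Omega f\,d\zeta\ge(1-2\delta)\int_{2Z}^\Omega
K_\zeta\Delta\,\frac{d\zeta}{\zeta}.
\end{equation}

\emph{(c) Distant regions.} Suppose only that $\Delta\le m$ within a
distance $d$ of $w$. As $|\dot w|\le2$, the orbit has been in this interval
for a time $d/2$. The function
$m/\zeta+2\,\mathrm{artanh}\,e^{-2\zeta t'}$ is a supersolution of
Eq.~(\ref{ric}) there, and is infinite at $t'=0$. Evaluating it at
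$t'=d/2$, and treating $\phi_-$ likewise, we find at $w$
\begin{equation}\label{far}
f\le m/\zeta+1/\cosh(\zeta d).
\end{equation}

\emph{(d) The shell factor.} Let $A=\pi\bar\Delta$. Expansion in powers of
$\Delta$ gives
\begin{equation}\label{dyson}
\tr M=2\sum_{j\ge0}\ \int\limits_{0<t_1<\dots<t_{2j}<\pi}\!\!\!
\cosh(\zeta t_*)\prod_i\Delta(t_i)\,dt_i .
\end{equation}
Here $t_*$ is the alternating sum of the lengths of the $2j+1$
subintervals, so $|t_*|\le\pi$. Thus $\kappa\ge\max(A,\pi\zeta)$, and $Q-1$
is exponentially small at large $\zeta$. The odd orders of the same
expansion give $f\sinh\kappa\le e^{\pi\zeta}\sinh A$. Therefore
\begin{equation}\label{dom}
f(\coth\kappa-1)\le\frac{\sinh A}{\sinh^2\max(A,\pi\zeta)},
\end{equation}
and
\begin{equation}\label{J}
J\equiv\int_0^\infty\! f(\coth\kappa-1)\,d\zeta
\le\frac1\pi\Big(\frac{A}{\sinh A}+e^{-A}\Big).
\end{equation}
So $J\le2/\pi$, and $J\to0$ for $A\to\infty$.

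For $A\to0$ put $\pi\zeta=Az$. Then $M=1+A(z\sigma_z+\sigma_x)+O(A^2)$, and
the integrand of $J$ tends to $dz/\pi(1+z^2)$. It is dominated by
Eq.~(\ref{dom}), so $J\to1/2$. This is the contribution of the shell at the
chemical potential.

\emph{(e) Levels.} At real $E$, the ratio $\psi_2/\psi_1=e^{-i\chi}$ obeys
\begin{equation}\label{chi}
\dot\chi=2E-2\Delta\sin\chi .
\end{equation}
In the lowest band $E(\theta)$, $0\le\theta\le\pi$, the angle $\chi$
advances on average by $2\theta$ per period. Averaging Eq.~(\ref{chi})
gives $E(0)\le\bar\Delta$. For $0\le E\le1$, Eq.~(\ref{dyson}) gives
$\tr M\ge2\cos(\pi E)\cosh A$. Hence
\begin{equation}\label{levels}
\frac1\pi\arctan\sinh(\pi\bar\Delta)\le E(0)\le\bar\Delta,\quad
E(\tfrac\pi2)\ge\frac12 .
\end{equation}
In particular $E(0)/\bar\Delta\to1$ when $\bar\Delta\to0$.

\section{Weak pairing}\label{weak}
In this section $y<1$. The results involve the function
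\begin{equation}
V(w)=\frac{ys(w)}{1-ys(w)} .
\end{equation}
The ratio $V/L$ is the local effective coupling~\cite{BY} at the scale of
the trap frequency. Its pole is at $w_c=1-2/y^2$.

\subsection{Partly filled shell}\label{partly}
Let $m=\max\Delta$. Equations~(\ref{up}) and (\ref{J}) give
$\Delta\le\lambda s[C+m(L+C)]$. Since $y<1$, it follows that
$L\Delta\le Cs$.

We find the limit of $L\Delta$ by an argument that will be used again in
Sec.~\ref{strong}. Take a point $w<1$ where $ys<1$ and near which $L\Delta$
is bounded. Let $u^+$ and $u^-$ be the largest and smallest limit points of
$L\Delta(w')$ as $L\to\infty$ and $w'\to w$. Suppose that
\begin{equation}\label{Sdef}
S(w)=\lim_{Z\to\infty}\ \lim_{L\to\infty,\,w'\to w}
\int_0^Z\av{fQ}_{w'}\,d\zeta
\end{equation}
exists. Given $\delta$, choose $d$ such that
$u^--\delta\le L\Delta\le u^++\delta$ within $2d$ of $w$ for large $L$.
Equation~(\ref{far}) gives
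\[
\int_Z^\Omega f\,d\zeta\le u^++\delta+2e^{-Zd}/d+o(1).
\]
For a lower bound, replace $\Delta$ by $\max(u^--\delta,0)/L$ in this
neighborhood and by zero elsewhere. Equation~(\ref{low}) then gives
\[
\int_Z^\Omega f\,d\zeta\ge(1-2\delta)(u^--\delta)-o(1).
\]
We insert both bounds into Eq.~(\ref{gap}), and let $Z\to\infty$ and then
$\delta\to0$. This yields $u^+\le ys(S+u^+)$ and $u^-\ge ys(S+u^-)$, or
$u^+\le VS\le u^-$. Hence, locally uniformly,
\begin{equation}\label{VS}
L\Delta(w)\to V(w)S(w).
\end{equation}

In the present case $f\to0$ at fixed $\zeta$, and $A\to0$ on every orbit.
By (d), $S=1/2$. The pairing field is therefore
\begin{equation}\label{profile}
\Delta(r)\simeq\frac{15\pi G}{32}\,
\frac{\sqrt{1-r^2/R^2}}{1-y\sqrt{1-r^2/R^2}},
\end{equation}
with an error $o(G)$ that is uniform in $r$. By Eq.~(\ref{levels}), the
energies $E_l$ in the shell at the chemical potential are the orbit
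averages of this field. For the two extreme orbits,
\begin{align}
\frac{E_{l=0}}{G}&\to\frac{15}{16y}
\left[\frac{\arccos(-y)}{\sqrt{1-y^2}}-\frac\pi2\right],\label{E0}\\
\frac{E_{l=n_F}}{G}&\to\frac{15\pi}{32(\sqrt2-y)}.\label{En}
\end{align}
At $y\to0$ these reduce to the values $15/16$ and $15\pi/(32\sqrt2)$ of
Ref.~\cite{BH}.

The gap is the smaller of these two energies. To see this, write
$1+V=\sum_ja_jw^j$. The function $1+V$ vanishes at infinity, and has a pole
at $w_c<-1$ and a cut along $w>1$. Cauchy's formula gives, for even $j$,
\[
|w_c|^{j+1}a_j=\frac4{y^2}-\int_1^\infty\frac{dx}{\pi}\,
\frac{y|s(x)|}{1+y^2|s(x)|^2}\Big(\frac{|w_c|}{x}\Big)^{j+1}.
\]
The right side is concave in $j$ and positive at $j=0$. The even
coefficients thus change sign at most once, from plus to minus. Orbit
averaging removes the odd powers and turns each even $w^j$ into a positive
multiple of $\epsilon^j$. By Descartes' rule, $dE_l/d\epsilon$ can change
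sign only from plus to minus, so the minimum is at an end point.

The difference of Eqs.~(\ref{E0}) and (\ref{En}) is a power series in $y$
in which only the first coefficient is negative, because
$\overline{s^k}\ge2^{-k/2}$ for $k\ge2$. The two levels therefore cross
once, at $y\simeq0.53$. Beyond this value the lowest quasiparticle has the
\emph{largest} angular momentum.

Equation~(\ref{old}) fails for a simple reason. The shell sum
$\sum_n(\xi_n+\xi_{n+2k})^{-1}$ contains the same $\ln n_F$ for every fixed
$k$. Inter shell matrix elements thus enter the gap equation at the same
order as the diagonal ones, however small $\Delta/\hbar\omega$ is.

The $l$ average of our result is $G[1+15\pi y/64+O(y^2)]$. The coefficient
$15\pi/64=0.736$ replaces the value $32\nu/15\pi=0.640$ from
Eq.~(\ref{old}). At $n_F=50$ the factor $e^\gamma$ in Eq.~(\ref{old}) hides
this difference: the two corrections are $2.88\lambda$ and $2.87\lambda$.
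This is consistent with the numerical agreement reported at that size in
Ref.~\cite{BH}.

\subsection{Filled shell}
With $m=\max\Delta$, the norm of $M$ gives $\kappa\le\pi(\zeta+m)$.
Equation~(\ref{up}) then yields $f\tanh\kappa\le m\min(2\pi,1/\zeta)$, so
$m\le\lambda(L+C)m$. For $y<1$ and large $L$ the only solution is
$\Delta\equiv0$, and $E_g=1/2$.

For $y>1$, Sec.~\ref{strong} constructs a field that is amplified by
Eq.~(\ref{gap}) at arbitrarily small amplitude. The normal state is then
unstable. The critical coupling therefore obeys
\begin{equation}
G_c\ln n_F\to\frac{16}{15\pi}=0.340,
\end{equation}
in place of $3/2^{5/2}=0.530$~\cite{BH} or $1/2$~\cite{H03}.

\subsection{Gap in the presence of the Hartree field}\label{hartree}
For $Q=1$ no degenerate shell drives the pairing. Frequencies far below the
trap frequency take over this role, and they see only the orbit average of
$\Delta$. We are thus led to the operator $\Pi u(w)=\av{\bar u}_w$.

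Both averages are orthogonal projections on the disc. Hence $\Pi$ is
self-adjoint for the weight $\sqrt{1-w^2}$, with $0\le\Pi\le1$. It
annihilates odd functions and does not raise the degree of a polynomial.
Its eigenfunctions are therefore $U_{n-1}=\sin n\beta/\sin\beta$, where
$w=\cos\beta$. Evaluation at $w=1$ gives the eigenvalue $1/n$ for odd $n$.
Summing over $n$,
\[
\Pi u=\int_0^\pi\frac{\sin\beta'\,d\beta'}{2\pi\sin\beta}
\ln\left|\frac{\sin\beta+\sin\beta'}{\sin\beta-\sin\beta'}\right|
u(\cos\beta').
\]
This kernel is positive and defines a compact operator on continuous
functions. By the Krein--Rutman theorem~\cite{Kras}, the equation
\begin{equation}\label{alpha}
h=\alpha\,\Pi(Vh)
\end{equation}
has a continuous, strictly positive solution $h$ for exactly one
$\alpha=\alpha(y)$. Here $1/\alpha$ is the largest eigenvalue of
$\Pi^{1/2}V\Pi^{1/2}$. The function $u=Vh$ satisfies
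$(1-ys)u=\alpha ys\,\Pi u$, and $\Pi u\ge c$.

We now show that $\alpha$ fixes the gap. For continuous $g\ge0$, $K_\zeta g$
tends uniformly to $\bar g$ as $\zeta\to0$, and to $g$ as $\zeta\to\infty$.
With $B=n_F^{-p}$ and $p>0$, this gives
\begin{equation}\label{twologs}
\int_B^\Omega\av{K_\zeta g}_w\frac{d\zeta}{\zeta}=L[g+p\,\Pi g+o(1)]
\end{equation}
away from the edge. As an upper bound it holds everywhere. Let $T$ be the
right side of Eq.~(\ref{gap}).

First take $p<\alpha$ and $g=u+\delta$. Equations~(\ref{up}) and
(\ref{twologs}) give
\[
g-\frac{T[Bg]}{B}\ge(1-ys)\delta+ys[(\alpha-p)\Pi u-p\delta]-o(1).
\]
This is positive for small $\delta$, so $\Delta\le Bg$ by (a).

Next take $p>\alpha$ and $g=\max(u-\delta,0)$, which vanishes near the
edge. We use Eq.~(\ref{low}) with a second small parameter $\delta'$. On
the support of $g$,
\[
\frac{T[Bg]}{B}-g\ge ys[(p-\alpha)\Pi u-p\delta]-C\delta'-o(1).
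\]
This is positive if $\delta$ and then $\delta'$ are small, so
$\Delta\ge Bg$. Every orbit spends a finite fraction of its time near
$w=0$, so $\bar g\ge c$. From Eq.~(\ref{levels}) we conclude that
\begin{equation}\label{power}
E_g=n_F^{-\alpha(y)+o(1)} .
\end{equation}

The exponent decreases with $y$, because $V$ increases. A constant trial
function and the bound $\Pi\le1$ give
\begin{equation}\label{abounds}
\frac2\pi\int_{-1}^1V\sqrt{1-w^2}\,dw\le\frac1\alpha\le\frac{y}{1-y}.
\end{equation}
The left side is $\sum_{k\ge1}m_ky^k$, with $m_1=32/15\pi$, $m_2=1/2$ and
$m_{k+2}=m_k(k+3)/(k+6)$. Its first seven terms show that $\alpha<1$ for
$y\ge0.7$.

Near $y=1$ we can find $\alpha$ explicitly. Let $\sigma=\sin\beta$ and
$b^2=\sinh^2\eta=8(1-y)/y$. Differentiating
\[
\sum_{n\ \rm odd}e^{-n\eta}U_{n-1}=\frac{\cosh\eta}{2(b^2+\sigma^2)}
\]
with respect to $\eta$, we see that $h=1/(b^2+\sigma^2)$ solves
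Eq.~(\ref{alpha}) with $1/\alpha=2\coth\eta$, if $V$ is replaced by
\[
W=\frac{4(1+b^2)}{b^2+\sigma^2}-2 .
\]
Only the even part of $V$ enters Eq.~(\ref{alpha}). Near the trap center
$1-s=\sigma^2/8+O(\sigma^4)$, so this even part differs from $W$ by a
function that stays bounded as $y\to1$. The largest eigenvalues then differ
by a bounded amount, and
\begin{equation}\label{sqrt}
\frac1{\alpha(y)}=\frac{1}{\sqrt{2(1-y)}}+O(1).
\end{equation}
The local density gap at the center has instead the exponent $1/y-1$, which
vanishes linearly.

We end this section with an estimate of the range of the average over
$\theta$. It discards harmonics $e^{ik\theta}$, of which those with
$k\lesssim1/E_g$ matter. Since $|d^2\theta/dl^2|\sim\lambda/n_F$, van der
Corput's second derivative estimate~\cite{GK} reduces their sums over $l$
by a factor $(k\lambda/n_F)^{1/2}+(k\lambda n_F)^{-1/2}$. The total is
small for $E_g\gg n_F^{-1/3}$. This covers $\alpha<1/3$ and all of the next
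section. For $1/3\le\alpha<1$, we claim Eq.~(\ref{power}) only for the
theory with shell fluctuations averaged out. For $\alpha\ge1$ it gives a gap
no larger than the spacing $\sim1/n_F$ of the $(n,l)$ multiplets, and the
levels must be treated individually~\cite{HM,H03}.

\section{Pairing for $\Delta(r=0)\gg\hbar\omega$}\label{strong}
For $y>1$ the pole of $V$ lies inside the cloud, at
$r_c=R\sqrt{1-1/y^2}$. We call $w<w_c$ the core. We first find the field
inside and outside it, and then the spectrum. All three cases of
Eq.~(\ref{Q}) are treated together.

\subsection{The pairing field}
Let $-1<w_1<w_c$, $v=w_1-w$ and $v_+=\max(v,0)$. For large $\zeta$,
\begin{equation}\label{tent}
\av{K_\zeta v_+}_w\ge(1-\delta)v_+ .
\end{equation}
To see this, first take $w\le w_1$ close to $w_1$. Half of the orbits
through $w$ then have $|q|$ bounded below, and on them $v_+$ grows linearly
in one direction of time. So $\av{K_\zeta v_+}_w\ge c/\zeta$, which settles
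the case $v\le c/\zeta$. For $v>c/\zeta$ we use
$K_\zeta v_+\ge K_\zeta v=v+w/(1+\zeta^2)\ge v-\zeta^{-2}$.

Now take $B=n_F^p$ with $0<p<1-1/[ys(w_1)]$, and put $Z=2B/\delta$. For
$\zeta>Z$ we have $Q\ge1-\delta$. Hence $\Delta\ge T[\Delta]$ on $w\le w_1$,
where
\[
T=(1-\delta)\lambda s\int_Z^\Omega\av{f}_w\,d\zeta .
\]
Equations~(\ref{low}) and (\ref{tent}) give
\[
T[Bv_+]\ge(1-4\delta)\,ys\,[1-p-o(1)]\,Bv_+ .
\]
For small $\delta$ the factor multiplying $Bv_+$ exceeds one. By (a) the
same holds for every smaller amplitude, and $\Delta\ge Bv_+$. Thus $\Delta$
diverges throughout the core. In particular
\begin{equation}\label{center}
\Delta(r=0)\ge n_F^{\,1-1/y-o(1)} .
\end{equation}

Outside the core, fix $w_2>w_c$ and let $m(w)$ be the maximum of $\Delta$
on $[w,1]$. Take $w>w'\ge w_2$. We use $f\le1$ for $\zeta<1$,
Eq.~(\ref{far}) with $d=w-w'$ for $\zeta>1$, and Eq.~(\ref{J}). This gives
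\begin{equation}
m(w)\le\rho\,m(w')+\frac{C\lambda}{w-w'},
\end{equation}
with a constant $\rho<1$, because $ys(w_2)<1$. Following Giaquinta and
Giusti~\cite{GG}, we iterate along the points $w_2+x^j(w-w_2)$, with
$\rho<x<1$. The resulting geometric series has ratio $\rho/x$, so
\begin{equation}\label{outer}
m(w)\le\frac{C}{L(w-w_2)} .
\end{equation}
Thus $L\Delta$ is locally bounded outside the core. Equation~(\ref{VS})
applies there once $S$ is known.

An orbit that enters and leaves the core stays outside for $|t|<\tau/2$,
where
\begin{equation}
\tau(\epsilon)=\arccos(w_c/\epsilon).
\end{equation}
On such an orbit $A\to\infty$, so $Q\to1$. In the core $\phi_\pm$ diverge.
Outside, a lower bound on $\phi_\pm$ follows by setting $\Delta=0$ for
$w>w_c-\delta$. An upper bound follows as in (c), from Eq.~(\ref{outer})
for $w>w_c+\delta$. The two agree as $\delta\to0$, and give
$\tanh(\phi_\pm/2)\to e^{-\zeta(\tau\pm2t)}$. Hence
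$f\to\cosh(2\zeta t)/\cosh(\zeta\tau)$, whose integral over $\zeta$ is
\begin{equation}\label{F}
F(\epsilon,t)=\frac{\pi}{2\tau\cos(\pi t/\tau)}\ \ge\ \frac12 .
\end{equation}

For $y<\sqrt2$, the orbits with $\epsilon<\epsilon_c\equiv2/y^2-1$ miss the
core. They have
\begin{equation}\label{lc}
l>l_c=2n_F\sqrt{y^2-1}/y^2 .
\end{equation}
On them $\Delta=O(1/L)$. By (b) and (d) they contribute $F=F_0$, where
$F_0=1/2$ for a partly filled shell and $F_0=0$ in the other two cases.

The integral in Eq.~(\ref{Sdef}) is at most $Z+2/\pi$ on each orbit. We may
therefore take the limit inside the average, and find
\begin{equation}\label{tail}
L\Delta(w)\to V(w)S(w),\quad S=\av{F}_w,\quad w>w_c .
\end{equation}
This field is of order $1/\ln n_F$, whereas the local density field there
is a negative power of $n_F$. It is the trap counterpart of the long range
proximity effect in a clean metal~\cite{Falk,AK}.

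\subsection{The lowest excitations}
Consider first an orbit that enters and leaves the core. In
Eq.~(\ref{chi}), $\chi$ cannot cross a multiple of $\pi$ downwards. Outside
the core it advances at the rate $2E-o(1)$. The core drives it back towards
$0$ if it arrives below $\pi$, and on to $2\pi$ if it arrives above $\pi$.

If $2E\tau<\pi$, the angle thus stays in $(0,\pi)$, where
$\dot\chi\le2E$. If $2E\tau>\pi$, it gains at least $2\pi$ per period. The
whole lowest band therefore collapses to the de Gennes--Saint-James
level~\cite{dGSJ}
\begin{equation}\label{Andreevlevel}
E_l\to\frac{\pi}{2\tau(\epsilon)}>\frac12 .
\end{equation}

For $y>\sqrt2$ we have $w_c>0$. Every orbit is then in the core whenever
$\cos2t<w_c$, so the lower bound just derived for $\epsilon=1$ holds for
all orbits at once. Since $\tau(1)=2\arcsin(1/y)$,
\begin{equation}\label{surface}
E_g\to\frac{\pi}{4\arcsin(1/y)},\qquad y>\sqrt2 .
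\end{equation}
This is the surface level of Refs.~\cite{Baranov,BH}, here obtained from
the self-consistent field.

For $1<y<\sqrt2$ it is not the lowest level. In a filled shell, the orbits
with $l>l_c$ keep their normal state energy up to $O(1/L)$. With
Eq.~(\ref{levels}) this gives $E_g\to1/2$. In the other two cases,
Eqs.~(\ref{levels}) and (\ref{tail}) give $LE(0)\to\overline{VS}$ on these
orbits. We now show that the circular orbit is the lowest of them.

Let $|w|<\epsilon_c$ and $x=s(w)+s(-w)\le\sqrt2$. Then
\[
\frac{1}{V(w)V(-w)}=1+\frac{2(1-yx)}{y^2(x^2-1)} .
\]
The derivative of the right side has the sign of $y(x^2+1)-2x>0$. Hence
$V(w)V(-w)\ge V(0)^2$.

An orbit passes $\pm w$ at times placed symmetrically about $t=\pi/4$, and
$\ln F$ is convex in $t$. The geometric mean of the two values of $F$ is
thus at least $F(\epsilon,\pi/4)$. On both chords $\epsilon$ has the
density $\epsilon/\sqrt{(1-w^2)(\epsilon^2-w^2)}\ge1$. The Cauchy--Schwarz
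inequality and $F\ge F_0$ now give
\[
\sqrt{S(w)S(-w)}\ge F_0+\int_{\epsilon_c}^1
[F(\epsilon,\tfrac\pi4)-F_0]\,d\epsilon=S(0).
\]
The mean of $VS$ at $w$ and $-w$ is therefore at least $V(0)S(0)$, and so
is $\overline{VS}$.

Orbits that graze the core cannot lie lower. For any sequence of orbits
with limiting $\epsilon\le\epsilon_c$, Fatou's lemma gives
$\liminf L\bar\Delta\ge V(0)S(0)$. For limiting $\epsilon>\epsilon_c$,
$\bar\Delta$ diverges. The lower bound in Eq.~(\ref{levels}) covers both.
We arrive at
\begin{equation}\label{minigap}
\frac{E_g}{\lambda}\to\frac{1}{\sqrt2-y}\left[F_0\epsilon_c+
\int_{\epsilon_c}^1\frac{\pi\,d\epsilon}{2\tau\cos(\pi^2/4\tau)}\right]
\end{equation}
for $1<y<\sqrt2$, with $\tau=\pi/2+\arcsin(\epsilon_c/\epsilon)$.

For a partly filled shell, Eq.~(\ref{minigap}) joins Eq.~(\ref{En})
continuously at $y=1$. With the Hartree field its right side vanishes
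there, as the much smaller gap of Eq.~(\ref{power}) leads one to expect.
For $y\to\sqrt2$ the integral behaves as $1/(2\epsilon_c)$, and the limit
of $LE_g$ diverges as $1/[2(\sqrt2-y)^2]$. Above this point,
Eq.~(\ref{surface}) starts from $E_g=1$.

\section{Conclusion}\label{concl}
We have obtained the large $n_F$ quasiparticle gap of the quasiclassical
BdG theory with all inter shell matrix elements included. In terms of
$y=(15\pi/16)\,G\ln n_F/\hbar\omega$ there are three regimes.

\begin{itemize}
\item For $y<1$, or $G\ln n_F<0.340\,\hbar\omega$, the pairing field is
small everywhere. For a partly filled shell the gap is the smaller of
Eqs.~(\ref{E0}) and (\ref{En}). A filled shell is normal. With the shells
averaged out by the Hartree field,
$E_g=\hbar\omega\,n_F^{-\alpha(y)+o(1)}$, where
$\alpha\simeq\sqrt{2(1-y)}$ near $y=1$.

\item For $1<y<\sqrt2$, the ratio $\Delta(r=0)/\hbar\omega$ diverges at
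least as a power of $n_F$. Nevertheless $E_g/\hbar\omega\to0$, except for a
filled shell. The lowest quasiparticle circles the core at $r=R/\sqrt2$,
and its energy is given by Eq.~(\ref{minigap}).

\item For $y>\sqrt2$, or $G\ln n_F>0.480\,\hbar\omega$, every orbit meets
the core. Only here is the gap given by the surface level of
Refs.~\cite{Baranov,BH}, Eq.~(\ref{surface}).
\end{itemize}

These are mean field results, and they are asymptotic in $\ln n_F$. Since
$\ln n_F\simeq5$ for $10^6$ atoms, we expect both thresholds to be strongly
rounded in present experiments. In particular, Eq.~(\ref{minigap}) can be
quantitative only where it gives $E_g\ll\hbar\omega$. We have not
calculated the rounding, and have made no numerical comparison.

\end{document}
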